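\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wg}{\operatorname{Wg}}
\newcommand{\Beta}{\operatorname{Beta}}

\begin{document}
\title{Spherical geometry and quantum exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact steady state, at every length, of a chain of free fermions stirred by Haar random gates and driven by two reservoirs. The correlation matrix has a product density, all its moments are explicit, and the entanglement spectrum of every set of sites is a determinantal point process.
\end{abstract}
\maketitle

\section{Introduction}
\label{sect: intro}

The symmetric exclusion process between two reservoirs is a cornerstone of non-equilibrium statistical mechanics, largely because its steady state is known exactly for every length of the chain \cite{DEHP}. Its quantum counterparts are chains of free fermions with noisy hopping, such as the quantum symmetric simple exclusion process of Bernard and Jin \cite{BJ1} and the random circuits of Gullans and Huse \cite{GH}. Their steady state is a probability measure on correlation matrices $G$. Averaging over the noise returns the classical process, so the quantum coherences appear only in the fluctuations of $G$. Without reservoirs, the measure lives on an orbit of the unitary group \cite{BBJ}. With reservoirs, one knows the lowest moments at finite length \cite{BJ1,GH}. For long chains, one also knows the leading order of the cyclic moments \cite{BJ2}, their expression through free cumulants \cite{Bi,HB}, and the limiting spectrum \cite{BH}; see the reviews \cite{Be,BB}. The measure itself, that is, the quantum analogue of the solution in \cite{DEHP}, has to our knowledge not been found for any driven chain of this type.

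Here we determine it for the brickwork circuit of Haar random gates, for a three-parameter family containing this circuit, and for a quantum exclusion process in continuous time. Our description of simplices by Gram matrices follows Petrera and Suris \cite{PS}. They showed that the spherical cosine law is an integrable map: the sine law supplies its conserved quantities, it preserves a volume form, and it can be applied consistently in the links of a larger simplex. We view $G^{-1}-1$ as the Gram matrix of a simplex. A gate moves two vertices, and in a suitable link this amounts to solving a triangle. The sine law and the resulting change of area measure then show that the gate turns a product of powers of principal minors into another such product.

We prove the following.

\smallskip
\begin{itemize}
\item The steady state is unique and has an explicit density (Sect.~\ref{sect: steady}). For Haar gates, an even number $n$ of sites, an empty reservoir on the left and a full one on the right, the density is proportional to $(\tau_2\tau_4\cdots\tau_{n-2})^{-2}$. Here $\tau_j$ is the probability, in the quantum state $G$, that exactly the first $j$ sites are occupied.

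\smallskip
\item The steady state can be sampled exactly from two triangular Gaussian matrices, and every moment of $G$ is a finite sum over permutations (Sect.~\ref{sect: moments}). The free cumulants of \cite{Bi} are the leading term of this sum.\smallskip
\item The eigenvalues of every principal submatrix of $G$ have an explicit joint density of determinantal type (Sect.~\ref{sect: spectrum}). We deduce the limiting entanglement spectrum of an interval, and the entropy per site $\log 2\pi-1-\gamma$ of the maximally driven chain.
\end{itemize}
\smallskip

Our chains differ from that of \cite{BJ1} in the law of the noise, and from that of \cite{GH} in the order of the gates. We obtain no finite-length formula for those two variants. The facts on Gram matrices that we need are collected in Sect.~\ref{sect: cosine}.

\section{Cosine law for Hermitian Gram matrices}
\label{sect: cosine}

Linearly independent real unit vectors are the vertices of a spherical simplex. We keep this language for complex vectors. The distance $\ell\in[0,\pi/2]$ between the lines spanned by unit vectors $v,v'$ is defined by $\cos\ell=|\langle v,v'\rangle|$. The \emph{link} of a face is obtained by projecting the other vertices to the orthogonal complement of that face. Its Gram matrix is a Schur complement of the original one.

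\subsection{Triangles}

Let $v_1,v_2,v_3$ be independent unit vectors, with Gram matrix $(g_{ij})$ and mutual distances $\ell_{ij}$. The link of $v_3$ has the Gram matrix $(g_{ij}-g_{i3}g_{3j})_{i,j=1}^2$. Let $\alpha$ be the distance between $v_1$ and $v_2$ in this link. The off-diagonal entry and the determinant give the \emph{cosine law} and the \emph{sine law}:
\[
\cos\alpha=\frac{|g_{12}-g_{13}g_{32}|}{\sin\ell_{13}\sin\ell_{23}},\qquad
\sin^2\alpha\,\sin^2\ell_{13}\,\sin^2\ell_{23}=\det(g_{ij}).
\]
Compare \cite[Sect.~2.1]{PS} for the real case.

Now fix $v_3$, and let the other two vertices $e,e'$ move in their plane $E\cong\mathbb C^2$. The link defines a second Hermitian form on $E$, namely $S(e)=|e|^2-|\langle e,v_3\rangle|^2$. For unit vectors $e,e'\in E$, the sine law becomes
\begin{equation}\label{sine}
\sin^2\alpha(e,e')=\frac{\det S}{S(e)S(e')}\,\sin^2\ell(e,e').
\end{equation}
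This holds for every positive definite form $S$ on $E$, with $\alpha$ the distance measured by $S$. Indeed, the Gram determinant of $e,e'$ with respect to $S$ is $\det S$ times the standard one.

Let $\omega$ and $\omega_S$ be the normalized area measures of the metrics $\ell$ and $\alpha$ on the projective line of $E$. Letting $e'\to e$ in (\ref{sine}), we see that these metrics are conformal and that
\begin{equation}\label{volume}
\omega_S(de)=\frac{\det S}{S(e)^2}\,\omega(de).
\end{equation}
For fixed $e'$, the quantity $\sin^2\ell(e,e')$ is uniform on $[0,1]$ under $\omega$, and so is $\sin^2\alpha(e,e')$ under $\omega_S$.

\begin{lemma}\label{lem: triangle}
For $a>0$, a positive definite form $S$ and a unit vector $e'$,
\[
\int a\sin^{2a-2}\ell(e,e')\;S(e)^{-1-a}\,\omega(de)=(\det S)^{-a}\,S(e')^{-1+a}.
\]
\end{lemma}

\begin{proof}
Substitute (\ref{sine}) and (\ref{volume}). The powers of $S(e)$ cancel. What remains is the right-hand side multiplied by $\int a\sin^{2a-2}\alpha(e,e')\,\omega_S(de)=1$.
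\end{proof}

The integral is classical: it is the rank one intertwining integral of \cite{KS}.

\subsection{Simplices}

Let $X$ be a positive definite $n\times n$ matrix, viewed as the Gram matrix of vectors $v_1,\ldots,v_n$. Write $X_{>j}$ for its principal submatrix with indices $j+1,\ldots,n$, and put
\[
m_j(X)=\det X_{>j}\quad(0\le j<n),\qquad m_n(X)=1 .
\]
Let $e_1,\ldots,e_n$ be the standard basis and fix $1\le j<n$. The link of the face $v_{j+2},\ldots,v_n$ defines a positive definite form $S$ on the plane spanned by $e_j,e_{j+1}$. If a unitary matrix $U$ acts on this plane only, then $m_k(U^*XU)=m_k(X)$ for $k\ne j$, while
\begin{equation}\label{link}
m_j(U^*XU)=m_{j+1}(X)\,S(Ue_{j+1}),\qquad \det S=\frac{m_{j-1}(X)}{m_{j+1}(X)}.
\end{equation}
Both formulas say that the Gram determinant of a simplex is that of a face times that of its link.

\section{Spherical triangles and the steady state}
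\label{sect: steady}

A particle-conserving Gaussian state of fermions on the sites $1,\ldots,n$ is determined by its correlation matrix $G_{ij}=\langle c_j^\dagger c_i\rangle$, a Hermitian matrix with $0\le G\le1$. The chain has bonds $j=0,\ldots,n$, of which the first and the last lead to reservoirs with densities $\rho_L$ and $\rho_R$. We fix $a,b_L,b_R>0$ and define a random gate on each bond.

On a bond $1\le j<n$, the gate is $G\mapsto UGU^*$, where $U$ acts on $e_j,e_{j+1}$ by
\[
U=\begin{pmatrix}\sqrt{1-T}&\sqrt T\,e^{i\varphi}\\-\sqrt T\,e^{-i\varphi}&\sqrt{1-T}\end{pmatrix}.
\]
The phase $\varphi$ is uniform, and $T\sim\Beta(a,1)$ is independent of it. On the bond $0$, the site $1$ is mixed in the same way with a fresh reservoir mode, which is then discarded. This gives
\[
G\mapsto\rho_L+D(G-\rho_L)D,\qquad D={\rm diag}(\sqrt{1-T},1,\ldots,1),
\]
where now $T\sim\Beta(a,b_L)$. The gate on the bond $n$ is the mirror image of this one, with $\rho_R$ and $b_R$. One step of the \emph{brickwork chain} applies independent gates to all even bonds, and then to all odd bonds.

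All measures below are invariant under conjugation by diagonal unitary matrices. One may therefore insert independent uniform phases on the sites between the gates without affecting the results. With such phases and $a=b_L=b_R=1$, every gate is Haar distributed in $U(2)$. We call this the \emph{Haar case}.

The substitution $G=\rho_L+(\rho_R-\rho_L)G'$ reduces the dynamics to $\rho_L=0$, $\rho_R=1$, and we assume these values from now on. Let $\Pi_{>j}$ be the projector onto the sites $j+1,\ldots,n$. The probability that exactly the sites $1,\ldots,j$ are occupied in the state $G$ equals
\[
\tau_j(G)=|\det(G-\Pi_{>j})|,\qquad 0\le j\le n.
\]
For $0<G<1$, the matrix $X=G^{-1}-1$ is positive definite, and
\begin{equation}\label{tau}
\det(G-\Pi_{>j})=\det G\,\det(-X_{>j}),\qquad \tau_j(G)=\frac{m_j(X)}{\det(1+X)} .
\end{equation}

\begin{definition}
Let $p=(p_0,p_1,\ldots,p_n)$ satisfy $0<p_i<p_0$ for $1\le i\le n$. Put $p_{n+1}=0$ and $q_i=p_0-p_i$. The probability measure $\mu_p$ on $\{0<G<1\}$ is
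\begin{equation}\label{mu}
\mu_p(dG)=\frac1{Z_p}\prod_{j=0}^n\tau_j(G)^{\,p_j-p_{j+1}-1}\,dG,
\end{equation}
where $dG=\prod_i dG_{ii}\prod_{i<j}d\,{\rm Re}\,G_{ij}\,d\,{\rm Im}\,G_{ij}$.
\end{definition}

The constant $Z_p$ is finite. It is computed in Theorem~\ref{Th: sample}, whose proof does not use the dynamics.

\begin{theorem}\label{Th: steady}
For every $n\ge1$, the brickwork chain has a unique stationary law, and it converges to this law from every initial state. The stationary law is $\mu_p$ with
\begin{equation}\label{param}
p_0=a+b_L+b_R,\qquad p_i=\begin{cases}b_L+a,& i\ \text{odd},\\ b_L,& i\ge2\ \text{even}.\end{cases}
\end{equation}
In the Haar case with $n$ even, its density is proportional to $(\tau_2\tau_4\cdots\tau_{n-2})^{-2}$.
\end{theorem}

\begin{proof}
We first show that a gate maps $\mu_p$ to a measure of the same family, according to the following rules.
\begin{itemize}
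\item[(i)] If $1\le j<n$ and $p_{j+1}=p_j+a$, the gate on the bond $j$ exchanges $p_j$ and $p_{j+1}$.
\item[(ii)] If $p_1=b_L+a$, the gate on the bond $0$ replaces $p_1$ by $b_L$.
\item[(iii)] If $q_n=b_R+a$, the gate on the bond $n$ replaces $q_n$ by $b_R$.
\end{itemize}
In each case $p_0$ and the other parameters are unchanged.

For (i), note that the gate sends a density $f(G)$ to $\E f(U^*GU)$. By (\ref{link}) and (\ref{tau}), the only factor of (\ref{mu}) that depends on $U$ is $\tau_j^{-1-a}$. Moreover,
\[
\tau_j(U^*GU)=\tau_{j+1}(G)\,S(Ue_{j+1}),\qquad \det S=\tau_{j-1}(G)/\tau_{j+1}(G).
\]
The line spanned by $e=Ue_{j+1}$ has the law $a\sin^{2a-2}\ell(e,e_{j+1})\,\omega(de)$. Lemma~\ref{lem: triangle} therefore gives
\[
\E\,\tau_j(U^*GU)^{-1-a}=\tau_j^{-1+a}\,(\tau_{j-1}\tau_{j+1})^{-a}.
\]
Thus the density is multiplied by $\big(\tau_j^2/(\tau_{j-1}\tau_{j+1})\big)^a$, which is the effect of exchanging $p_j$ and $p_{j+1}$.

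For (ii), consider the scalings $G\mapsto D_tGD_t$ with $D_t={\rm diag}(\sqrt t,1,\ldots,1)$, $t>0$. They multiply each $\tau_j$ with $j\ge1$ by $t$, and $dG$ by $t^n$. Expansion along the first row shows that $\tau_0+\tau_1=\det(1-G_{>1})$ on $\{0<G<1\}$, and this determinant is invariant. Hence
\[
s=\tau_1/\det(1-G_{>1})
\]
is multiplied by $t$ and serves as a coordinate on each orbit. An orbit that meets $\{0<G<1\}$ does so exactly in $0<s<1$, because for $G_{>1}<1$ the condition $G<1$ is equivalent to $\det(1-G)>0$.

The exponents of $\tau_1,\ldots,\tau_n$ in (\ref{mu}) add up to $p_1-n$. So, under $\mu_p$, the coordinate $s$ has the law $\Beta(p_1,q_1)$ and is independent of the orbit. The law of the orbit does not depend on $p_1$, since changing $p_1$ multiplies (\ref{mu}) by a power of $\tau_1/\tau_0=s/(1-s)$. The gate keeps the orbit and multiplies $s$ by the independent variable $1-T\sim\Beta(b_L,a)$. A comparison of moments shows that a $\Beta(b_L+a,q_1)$ variable multiplied by $1-T$ has the law $\Beta(b_L,q_1+a)$. This proves (ii).

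Rule (iii) follows from (ii) by replacing $G$ with $1-G$ and reversing the order of the sites. This operation sends $\tau_j$ to $\tau_{n-j}$ and $p_i$ to $q_{n+1-i}$.

For the parameters (\ref{param}), the rules apply to all even bonds, and their effect is to swap the values $b_L$ and $b_L+a$ at every site involved. They then apply to all odd bonds and restore (\ref{param}). So $\mu_p$ is stationary.

It remains to prove convergence. Two trajectories driven by the same gates differ after $k$ steps by $A_k(G_0-G_0')A_k^*$, where $A_k$ is the product of all the matrices $U$ and $D$ used. The norm of this difference is at most $\tr A_kA_k^*$. The matrix $\E A_kA_k^*$ is diagonal. A bulk gate replaces two neighbouring entries by convex combinations with weights $a/(a+1)$ and $1/(a+1)$, and a boundary gate multiplies an extreme entry by a constant less than $1$. This is the evolution of an irreducible random walk killed at the ends of the chain. Hence $\E\tr A_kA_k^*\to0$, which gives convergence and uniqueness.
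\end{proof}

The limit $a\to0$, with one step lasting the time $a$, is a process in continuous time. In it, the gates with parameter $T$ arrive at the rate $dT/T$ on each inner bond, and at the rates $(1-T)^{b_L-1}dT/T$ and $(1-T)^{b_R-1}dT/T$ at the two ends. Averaged over $\varphi$, a gate exchanges two occupation numbers with probability $T$. The averaged occupation numbers therefore follow the symmetric exclusion process with unit hopping rate and reservoir rates $1/b_L$, $1/b_R$. We call this process the \emph{quantum exclusion process with jump noise}.

\begin{corollary}\label{cor: cont}
The quantum exclusion process with jump noise has the unique stationary law
\[
\frac1Z\,\frac{\det(1-G)^{b_R-1}\,(\det G)^{b_L-1}}{\tau_1(G)\cdots\tau_{n-1}(G)}\,dG .
\]
\end{corollary}

\begin{proof}
The polynomials of bounded degree in the entries of $G$ form a finite-dimensional space, which is preserved by the averaged gates. After averaging over $\varphi$, a gate changes such a polynomial by $O(T)$. So, on this space, one step of the chain acts as $1+a\mathcal L+O(a^2)$, where $\mathcal L$ is the generator with the stated rates. The powers of this operator converge to $e^{t\mathcal L}$, which is therefore a Markov semigroup on the compact set $\{0\le G\le 1\}$. The stationary laws (\ref{param}) converge to $\mu_p$ with $p_0=b_L+b_R$ and $p_1=\cdots=p_n=b_L$, so this measure is invariant. The killed random walk above converges to its continuous-time version, which gives uniqueness.
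\end{proof}

{\bf Remark.} Families of measures whose parameters are permuted by local moves are familiar from integrable polymers and dimers, see \cite{BCY,DV}, and we borrow this way of organizing the proof. Rates of the form $dT/T$ occur in the classical integrable heat conduction models of \cite{FGK}. Steady states of this type were described as mixtures in \cite{CFG}.

\section{Gram matrices and correlation functions}
\label{sect: moments}

In this section $p$ is arbitrary. We put
\[
N=p_0+n-1,\qquad x_i=p_i+i-1\quad(1\le i\le n),\qquad x_0=0 .
\]
Let $L$ and $M$ be lower triangular $n\times n$ matrices, all of whose entries are independent. The entries below the diagonal are standard complex Gaussians. The diagonal entries are positive, with $L_{ii}^2\sim{\rm Gamma}(p_i)$ and $M_{ii}^2\sim{\rm Gamma}(q_i)$.

\begin{theorem}\label{Th: sample}
The matrix $G=L(L^*L+M^*M)^{-1}L^*$ has the law $\mu_p$, and
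\begin{equation}\label{Z}
Z_p=\pi^{n(n-1)/2}\prod_{i=1}^n\frac{\Gamma(p_i)\Gamma(q_i)}{\Gamma(p_0+i-1)} .
\end{equation}
Given $G$, the Gram matrix $H=LL^*$ is a complex Wishart matrix, with density proportional to $(\det H)^{N-n}e^{-\tr G^{-1}H}$.
\end{theorem}

\begin{proof}
Let $Y=M^*M$ and $c=\pi^{n(n-1)/2}$. Take the squared diagonal entries as coordinates. The Jacobians of the two Cholesky factorizations are then $\prod L_{ii}^{2(n-i)}$ and $\prod M_{ii}^{2(i-1)}$. So $H$ and $Y$ have the densities
\[
\frac{e^{-\tr H}\prod_i L_{ii}^{2(x_i-n)}}{c\prod_i\Gamma(p_i)},\qquad
\frac{e^{-\tr Y}\prod_i\big(m_{i-1}(Y)/m_i(Y)\big)^{q_i-i}}{c\prod_i\Gamma(q_i)} .
\]
Define $X$ by $Y=L^*XL$, so that $G=(1+X)^{-1}$. We have $dY=(\det H)^n dX$ and
\[
m_{i-1}(Y)/m_i(Y)=L_{ii}^2\,m_{i-1}(X)/m_i(X).
\]
Since $x_i+q_i-i=N-n$, the joint density of $H$ and $X$ is
\[
\frac{(\det H)^{N-n}\,e^{-\tr(1+X)H}}{c^2\prod_i\Gamma(p_i)\Gamma(q_i)}\;\prod_{j=0}^{n-1}m_j(X)^{p_j-p_{j+1}-1}.
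\]
This proves the last claim. The integral of the numerator over $H$ equals $c\prod_i\Gamma(p_0+i-1)\det(1+X)^{-N}$. Hence $X$ has the density
\begin{equation}\label{Xlaw}
\frac1{Z_p}\,\det(1+X)^{-N}\prod_{j=0}^{n-1}m_j(X)^{p_j-p_{j+1}-1},
\end{equation}
with $Z_p$ as in (\ref{Z}). By (\ref{tau}) and $dG=\det(1+X)^{-2n}dX$, this is (\ref{mu}).
\end{proof}

The integrals just used are the gamma integrals of the cone of positive matrices \cite[Ch.~VII]{FK}, and (\ref{Xlaw}) is a matrix beta law of Riesz type.

We turn to the moments. For a sequence $\mathbf i=(i_1,\ldots,i_k)$ of sites and $\sigma\in S_k$, put
\[
x(\sigma,\mathbf i)=\prod_{C}x_{\min\{i_r:\,r\in C\}},
\]
where $C$ runs over the cycles of $\sigma$. We also need the Weingarten function
\[
\Wg(\sigma)=\frac1{k!}\sum_\Lambda\frac{\chi^\Lambda(1)\,\chi^\Lambda(\sigma)}{\prod_{(r,s)\in\Lambda}(N+s-r)} .
\]
Here $\Lambda$ runs over the Young diagrams with $k$ boxes and at most $n$ rows, and $\chi^\Lambda$ is the corresponding character. The denominators are positive because $N>n-1$.

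\begin{theorem}\label{Th: moments}
Under $\mu_p$, for arbitrary indices,
\begin{equation}\label{moments}
\E\,G_{i_1j_1}\cdots G_{i_kj_k}=\sum_{\eta}\ \sum_{\sigma\in S_k}\Wg(\sigma^{-1}\eta)\,x(\sigma,\mathbf i),
\end{equation}
where $\eta$ runs over the permutations with $j_r=i_{\eta(r)}$ for all $r$. For every set of sites $I=\{i_1<\cdots<i_m\}$, the principal submatrix $G_I$ has the law $\mu_{p'}$ with
\begin{equation}\label{marginal}
p'_0=p_0+n-m,\qquad p'_r=p_{i_r}+i_r-r .
\end{equation}
\end{theorem}

\begin{proof}
Let $B$ be a small Hermitian matrix and put $d_j=\det(1-B_{>j})$, $d_n=1$. The quantity $\tr BH$ is a sum of independent contributions of the columns of $L$. For the $j$-th column, we integrate first over the Gaussian entries and then over $L_{jj}$, and obtain the factor $d_j^{-1}(d_{j-1}/d_j)^{-p_j}$. Together with Theorem~\ref{Th: sample}, this gives
\[
\E\,e^{\tr BH}=\prod_{j=0}^{n-1}d_j^{\,x_j-x_{j+1}},\qquad
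\E\big[e^{\tr BH}\,\big|\,G\big]=\det(1-BG)^{-N}.
\]
The logarithms of these two expressions are
\[
\sum_{k\ge1}\frac1k\sum_{i_1,\ldots,i_k}x_{\min(i_1,\ldots,i_k)}B_{i_1i_2}\cdots B_{i_ki_1},\qquad
\sum_{k\ge1}\frac Nk\,\tr(BG)^k .
\]
We exponentiate and compute $\E\,H_{i_1j_1}\cdots H_{i_kj_k}$ in both ways. Writing $\#\eta$ for the number of cycles of $\eta$, we find
\begin{equation}\label{system}
\sum_{\eta\in S_k}N^{\#\eta}\;\E\prod_{r=1}^kG_{i_rj_{\eta(r)}}=\sum_{\sigma:\ \mathbf j=\mathbf i\circ\sigma}x(\sigma,\mathbf i).
\end{equation}
The central element $\sum_\eta N^{\#\eta}\eta$ of the group algebra acts in the representation $\Lambda$ by the scalar $\prod_{(r,s)\in\Lambda}(N+s-r)$. Only diagrams with at most $n$ rows occur in $(\mathbb C^n)^{\otimes k}$. So this element is invertible on $(\mathbb C^n)^{\otimes k}$, with inverse $\sum_\eta\Wg(\eta)\eta$. Applying the inverse to (\ref{system}) gives (\ref{moments}).

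The parameters (\ref{marginal}) are admissible, and they satisfy $N'=N$ and $x'_r=x_{i_r}$. Hence the moments of $G_I$ and those of $\mu_{p'}$ solve the same invertible system (\ref{system}). Both measures have compact support, so they coincide.
\end{proof}

For example, if $i<j$, then
\[
\E\,G_{ii}=\frac{x_i}N,\qquad \E\,|G_{ij}|^2=\frac{x_i(N-x_j)}{N(N^2-1)} .
\]
Formulas (\ref{Z}) and (\ref{marginal}) give the averaged probability that all sites of $I$ are occupied:
\[
\E\det G_I=\prod_{r=1}^m\frac{x_{i_r}-r+1}{N-r+1}.
\]
For the process of Corollary~\ref{cor: cont}, this is the classical steady state of \cite{DEHP}. The other moments (\ref{moments}) are not visible in the classical process.

\begin{corollary}\label{cor: free}
Consider the steady state of Theorem~\ref{Th: steady} or Corollary~\ref{cor: cont}, with fixed $a,b_L,b_R$. If the sites $i_1,\ldots,i_k$ are distinct and $i_r/n\to y_r$, then
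\[
n^{k-1}\,\E\,G_{i_1i_2}G_{i_2i_3}\cdots G_{i_ki_1}\ \longrightarrow\ \kappa_k\big(1_{[0,y_1]},\ldots,1_{[0,y_k]}\big),
\]
where $\kappa_k$ is the free cumulant with respect to Lebesgue measure on $[0,1]$.
\end{corollary}

\begin{proof}
We have $N=n+O(1)$ and $x_i=i+O(1)$. Only the cycle $\eta=(1\,2\ldots k)$ contributes to (\ref{moments}). Put $|\sigma|=k-\#\sigma$. By \cite{CS},
\[
\Wg(\sigma)=N^{-k-|\sigma|}\big({\rm Moeb}(\sigma)+O(N^{-2})\big),
\]
where ${\rm Moeb}$ is the product over the cycles of the signed Catalan numbers $(-1)^{l-1}{\rm Cat}_{l-1}$, $l$ being the length of the cycle. The term indexed by $\sigma$ is thus $O(N^{-|\sigma|-|\sigma^{-1}\eta|})$. We have $|\sigma|+|\sigma^{-1}\eta|\ge k-1$, and the permutations attaining equality correspond to the non-crossing partitions. For them, ${\rm Moeb}(\sigma^{-1}\eta)$ is the M\"obius function of the lattice of non-crossing partitions, see \cite{NS}. The limit is therefore
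\[
\sum_{\sigma\ \text{non-crossing}}{\rm Moeb}(\sigma^{-1}\eta)\prod_C\min_{r\in C}y_r,
\]
which is the definition of the free cumulant in question.
\end{proof}

For Brownian noise, this limit is due to Bernard and Jin \cite{BJ2} and Biane \cite{Bi}. For our chains, (\ref{moments}) also gives all corrections to it.

\section{Gram matrices and the entanglement spectrum}
\label{sect: spectrum}

The restriction of a Gaussian state to a set of sites $I$ is the Gaussian state with correlation matrix $G_I$. Its spectrum and its entropies are functions of the eigenvalues of $G_I$. By (\ref{marginal}), it suffices to find the law of the eigenvalues under a general $\mu_p$. We write $\Delta(y)=\prod_{i<k}(y_k-y_i)$, with indices from $1$ to $n$.

\begin{theorem}\label{Th: eigen}
Under $\mu_p$, the unordered eigenvalues of $G$ have the density
\begin{equation}\label{jpdf}
\frac1{n!}\prod_{i=1}^n\frac{\Gamma(p_0+i-1)}{\Gamma(p_i)\Gamma(q_i)}\;
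\frac{\Delta(\lambda)}{\Delta(p)}\,\det\Big(\lambda_k^{p_i-1}(1-\lambda_k)^{q_i-1}\Big)_{i,k=1}^n
\end{equation}
on $(0,1)^n$. If some $p_i$ coincide, the formula is understood as a limit.
\end{theorem}

\begin{proof}
We use the formula of Gelfand and Naimark, see, e.g., \cite{KK}. If $X=U{\rm diag}(\xi)U^*$ with $\xi_k>0$ and $U$ Haar distributed, then
\[
\E\prod_{i=1}^n\Big(\frac{m_{i-1}(X)}{m_i(X)}\Big)^{q_i-i}=\prod_{k=1}^{n-1}k!\ \frac{\det(\xi_k^{q_i-1})}{\Delta(\xi)\Delta(q)} .
\]
The product on the left is the product of minors in (\ref{Xlaw}). By Weyl's integration formula, the eigenvalues of $X$ have a density proportional to
\[
\Delta(\xi)\,\det(\xi_k^{q_i-1})\prod_k(1+\xi_k)^{-N}.
\]
The substitution $\xi_k=(1-\lambda_k)/\lambda_k$ turns this into (\ref{jpdf}), up to a constant. The constant follows from Andr\'eief's identity:
\begin{equation}\label{norm}
\int\Delta(\lambda)\det\big(\lambda_k^{p_i-1}(1-\lambda_k)^{q_i-1}\big)\,d\lambda
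=n!\,\Delta(p)\prod_{i=1}^n\frac{\Gamma(p_i)\Gamma(q_i)}{\Gamma(p_0+i-1)} .
\end{equation}
Here we used that the beta integral $B(p_i+k,q_i)$ equals $\Gamma(p_i)\Gamma(q_i)(p_i)_k/\Gamma(p_0+k)$, where $(z)_k=z(z+1)\cdots(z+k-1)$.
\end{proof}

A density of the form (\ref{jpdf}) is a biorthogonal ensemble, hence a determinantal point process \cite{Bo}. Consider, for instance, the process of Corollary~\ref{cor: cont} and an interval with $l$ sites to its left and $r$ sites to its right. Then all $p'_i$ with $i\ge1$ coincide, and (\ref{jpdf}) is proportional to
\[
\prod_{i<k}(\lambda_k-\lambda_i)\Big(\log\frac{\lambda_k}{1-\lambda_k}-\log\frac{\lambda_i}{1-\lambda_i}\Big)\prod_k\lambda_k^{b_L+l-1}(1-\lambda_k)^{b_R+r-1}.
\]
Densities with two such Vandermonde factors were proposed by Muttalib \cite{Mu} as a model of disordered conductors. They also arise for a single triangular Gaussian matrix \cite{Ch}.

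\begin{theorem}\label{Th: limit}
Consider the steady state of Theorem~\ref{Th: steady} or Corollary~\ref{cor: cont}, with fixed $a,b_L,b_R$. Let $I$ be an interval such that the proportions of sites to the left of $I$, in $I$, and to the right of $I$ tend to $u$, $v>0$ and $w$. Then $\frac1n\sum_k\delta_{\lambda_k}$, summed over the eigenvalues of $G_I$, converges weakly in probability to a measure $\nu$ of mass $v$. For large $\lambda$,
\begin{equation}\label{stieltjes}
\int\frac{\nu(dx)}{\lambda-x}=\frac{w-\zeta}{1-\lambda}-\frac{u+\zeta}{\lambda},
\end{equation}
where $\zeta\sim\lambda$ is the solution of
\begin{equation}\label{curve}
R(\zeta):=\frac{u+\zeta}{w-\zeta}\,e^{v/\zeta}=\frac{\lambda}{1-\lambda}.
\end{equation}
\end{theorem}

\begin{proof}
Assume first that $w>0$. Let $l$ and $r$ be the numbers of sites to the left and to the right of $I$. By (\ref{marginal}), we have $p'_i=l+O(1)$ for $i\ge1$, and $p_0'=l+r+O(1)$. Put $y_j=\lambda_j/(1-\lambda_j)$ and $P_k=\sum_jy_j^k$, with $k$ fixed and $n$ large.

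We compute the moments of $P_k$ by the difference operator method of \cite{BC}. Multiplying the determinant in (\ref{jpdf}) by $P_k$ has the same effect as applying the operator $\mathcal D$ which shifts one $p'_i$ by $k$, at fixed $p_0'$, and sums over $i$. By (\ref{norm}),
\[
\E P_k^{\,j}=\mathcal D^j\mathcal Z/\mathcal Z\quad(j=1,2),\qquad \mathcal Z=\Delta(p')\prod_if(p'_i),
\]
where $f(z)=\Gamma(z)\Gamma(p'_0-z)$. The residue theorem gives
\begin{equation}\label{contour}
\mathcal D\mathcal Z=\frac1k\oint\frac{dz}{2\pi i}\,\frac{f(z+k)}{f(z)}\,\Delta(p')\prod_if(p'_i)\frac{z+k-p'_i}{z-p'_i},
\end{equation}
with a contour enclosing the $p'_i$ and no other poles. The integrand is again of the form $\Delta(p')$ times a product of one-variable functions, so (\ref{contour}) can be applied to it a second time, on an inner contour. With
\[
F(z)=\frac{(z)_k}{(p'_0-z-k)_k}\prod_i\frac{z+k-p'_i}{z-p'_i},
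\]
we obtain
\[
\E P_k=\frac1k\oint F(z)\frac{dz}{2\pi i},\qquad
{\rm Var}\,P_k=\oint\!\!\oint\frac{F(z)F(z')}{(z-z')^2-k^2}\,\frac{dz\,dz'}{(2\pi i)^2}.
\]
These formulas extend to coinciding $p'_i$ by continuity. Put $z=l+n\zeta$, and take as contours the circles $|\zeta|=\epsilon$ and $|\zeta|=2\epsilon$ with $2\epsilon<w$. On them $F(z)\to R(\zeta)^k$ uniformly. Hence ${\rm Var}\,P_k=O(1)$, and
\[
\frac1n\E P_k\longrightarrow M_k=\frac1k\oint_{|\zeta|=\epsilon}R(\zeta)^k\frac{d\zeta}{2\pi i}.
\]
Since $|M_k|\le C^k$, the empirical measure of the $y_j$ converges in probability to a compactly supported measure with moments $M_k$. Its image under $y\mapsto y/(1+y)$ is the measure $\nu$, whose support does not contain $1$.

For large $s$, summation and integration by parts give
\[
\sum_{k\ge1}M_ks^{-k}=\oint_{|\zeta|=\epsilon}\frac{\zeta R'(\zeta)}{R(\zeta)-s}\,\frac{d\zeta}{2\pi i}.
\]
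Outside the circle, $R$ has a single pole, at $w$. As $u+v+w=1$, we have $R(\zeta)=-1-1/\zeta+O(\zeta^{-2})$ at infinity. By the argument principle, $R(\zeta)=s$ has exactly one solution $\zeta(s)$ outside the circle. Collecting the residues there, we find
\[
\sum_{k\ge1}M_ks^{-k}=w-\zeta(s)-\frac1{1+s}.
\]
Let $g(\lambda)$ be the left-hand side of (\ref{stieltjes}). For $s=\lambda/(1-\lambda)$, the last sum equals $(1-\lambda)(\lambda g(\lambda)-v)$. This proves (\ref{stieltjes}) and (\ref{curve}) near $\lambda=1$. Solving (\ref{stieltjes}) for $\zeta$ gives
\[
\zeta=(u+w)\lambda-u-\lambda(1-\lambda)g(\lambda).
\]
This function is analytic off the support of $\nu$ and equals $\lambda+O(1)$ at infinity. So (\ref{curve}) continues to large $\lambda$, where it determines $\zeta$ because $R$ is invertible near infinity.

Finally, let $w=0$. By interlacing, removing $\delta n$ sites from the right end of $I$ changes the eigenvalue counting function by at most $\delta n$. The solution of (\ref{curve}) near infinity depends continuously on $u,v,w$. Letting $\delta\to0$ completes the proof.
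\end{proof}

\begin{corollary}\label{cor: entropy}
For the whole chain, the limiting density of eigenvalues is
\[
\frac1{\lambda(1-\lambda)}\;\frac1{\pi^2+\log^2\frac{\lambda}{1-\lambda}} .
\]
The von Neumann entropy per site converges in probability to $\log2\pi-1-\gamma=0.2606\ldots$, where $\gamma$ is Euler's constant.
\end{corollary}

\begin{proof}
For $u=w=0$, equation (\ref{curve}) gives $1/\zeta=\log\frac{\lambda}{\lambda-1}$, and Stieltjes inversion gives the density. Thus $t=\log\frac\lambda{1-\lambda}$ has the Cauchy density $1/(\pi^2+t^2)$, with Fourier transform $e^{-\pi|k|}$.

The entropy is the sum over the eigenvalues of $h=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$. As a function of $t$, it satisfies $h'(t)=-t/(4\cosh^2\frac t2)$. Its Fourier transform is therefore $-\frac1k\frac d{dk}\frac{\pi k}{\sinh\pi k}$. By Parseval's formula, with $y=2\pi k$, the entropy per site tends to
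\[
\int_0^\infty\Big(\frac{e^y+1}{(e^y-1)^2}-\frac2{y(e^y-1)}\Big)dy .
\]
Insert a factor $y^{s-1}$. For $s>2$, and hence by analytic continuation, the integral becomes
\[
\Gamma(s)\big(2\zeta_{\rm R}(s-1)-\zeta_{\rm R}(s)\big)-2\Gamma(s-1)\zeta_{\rm R}(s-1),
\]
where $\zeta_{\rm R}$ is the Riemann zeta function. Its value at $s=1$ is $\log2\pi-1-\gamma$.
\end{proof}

{\bf Remark.} The density in Corollary~\ref{cor: entropy} is the one found for Brownian noise by Bernard and Hruza \cite{BH}. A product state with the same linear density profile has the entropy $1/2$ per site. So the coherences of the steady state remove almost half of the entropy, although each off-diagonal entry of $G$ is only $O(n^{-1/2})$.

\end{document}
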